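# A locally coupled probe qubit detects continuous quantum phase transitions in spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum phase transition can be sought by coupling the system to a probe qubit and watching the qubit decohere, but the usual signal need not diverge at the critical point. Here we give a signal that must. The probe couples to a single term of the operator that drives the transition and performs a smooth spin echo. For any translation-invariant chain with finite-range interactions, the resulting signal is bounded inside gapped phases. It has a non-integrable divergence at every continuous transition where long-range order or string order sets in, or where the entanglement becomes unbounded. The transverse-field Ising chain shows that this bound is optimal. We also obtain bounds for finite chains that assume no gap, and a weaker divergence theorem in all dimensions.

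---

*Introduction.—* At a quantum phase transition (QPT), the ground state of a many-body system changes its character as a control parameter $\lambda$ passes a critical value $\lambda_c$ [1]. If the order parameter is known and accessible, the transition can be found by measuring it. Often it is unknown or nonlocal. One then needs a measurement that responds to the transition whatever the two phases are.

A probe qubit is a natural candidate, because its two states can make the system evolve at two different values of $\lambda$ [2]. Zhang, Peng, Rajendran and Suter demonstrated this for two Ising spins in an NMR experiment [3]. They suggested that a single coupling should suffice in larger systems when the transition involves delocalized states. Local probes have since been analyzed through solvable models, numerics and scaling arguments [4–6]. The usual signal, however, can fail. At weak coupling the decay of the overlap is bounded by the fidelity susceptibility, which does not diverge at Berezinskii–Kosterlitz–Thouless (BKT) transitions [7]. Scaling arguments suggest that more singular susceptibilities do better [8].

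The closest general theorem is due to Liu, Preskill and Huang [9]. They use quasi-adiabatic continuation [10] to show that a transition between distinct phases cannot be invisible to the extensive operator $\partial_\lambda H$. Consider $N$ spins with minimal gap $\gamma_{\min}$. Their Theorem 1 guarantees a spectral weight of order $\gamma_{\min}^2$ below a fixed frequency, on a fraction of order $\gamma_{\min}/N$ of the path. Both guarantees vanish in the thermodynamic limit.

In this Letter we prove a lower bound that survives this limit and diverges at the critical point. It needs only one local coupling, and for chains its exponent is optimal. As in Ref. [9], we show that a silent probe would imply a local circuit connecting the two ground states. The new step is to split the quasi-adiabatic generator by time scale, so that the probe measures each piece, and to discard the slow pieces only near a few moving points.

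*Probe signal.—* We consider a ring of $N$ cells with $q$ states each, and

$$H(\lambda)=\sum_x h_x(\lambda),\qquad v_x=\partial_\lambda h_x,\qquad 0\le\lambda\le1. \tag{1}$$

The term $h_x$ acts on cells $x$ and $x+1$ and is continuously differentiable. We assume $\|h_x\|,\|v_x\|\le J$ with $J\ge1$. Every finite-range chain has this form after its spins are grouped into cells.

Let $\psi(\lambda)$ be the lowest eigenvector of $H$, either overall or in a fixed symmetry sector, and let $E$ be its energy. We assume that it is nondegenerate there, with no lower bound on the gap. For a suitable choice of phase,

$$\dot\psi\equiv\partial_\lambda\psi=-\Omega^{-1}\sum_xv_x\psi,\qquad \Omega=H-E, \tag{2}$$

where $\Omega^{-1}$ is set to zero on the kernel of $\Omega$.

Fix a smooth even function $g\ge0$, supported in $[-1,1]$, with $\int g=1$. Put $W(s)=s\,g(s)$ and $G(\omega)=\int g(s)e^{i\omega s}ds$. The positive constants $C$ and $c$ depend only on $J$, $g$ and the lattice dimension.

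To measure the signal, we prepare $|+\rangle\otimes\psi$ and evolve it for $-T\le t\le T$ under

$$H+\varepsilon\,W(t/T)\,\sigma^z_0\,v_x , \tag{3}$$

where $0$ labels the probe. Since $W$ is odd, this is a smoothed spin echo. The probe is then found in $|-\rangle$ with probability $P=\frac14\|(U_+-U_-)\psi\|^2$, where $U_\pm$ are the evolutions for $\sigma_0^z=\pm1$ in the interaction picture.

Only odd orders of the Dyson series survive in $U_+-U_-$. For $y=\varepsilon JT\le1$, the orders beyond the first contribute at most $\sinh y-y\le y^3/5$ to $\sqrt P$. With $v_x(t)=e^{iHt}v_xe^{-iHt}$, this gives

$$\big|\sqrt P-\varepsilon a_T\big|\le\frac{(\varepsilon JT)^3}{5},\qquad a_T(\lambda)=\Big\|\int W(t/T)\,v_x(t)\,\psi\,dt\Big\|. \tag{4}$$

For $T\ge1$ and $0<\theta\le1$, choose $\varepsilon=\theta^{1/2}J^{-3/2}T^{-2}$. Then $O(T^6/\theta^3)$ runs determine $a_T$ to within $\theta/T$, independently of $N$.

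If $H$ and $\psi$ are translation invariant, $a_T$ does not depend on $x$, and one probe position suffices. Otherwise $a_T$ denotes the maximum over $x$. Our signal is

$$S(\lambda)=\int_0^\infty a_T(\lambda)\,dT. \tag{5}$$

Let $\mu$ be the spectral measure of $\Omega$ in the vector $v_x\psi$, that is, the local noise spectrum. Then

$$a_T^2=T^2\int G'(T\omega)^2\,d\mu(\omega). \tag{6}$$

We say that the chain has gap $\Delta$ if $\mu$ has no weight at $0<|\omega|<\Delta$. This allows nearly degenerate states that $v_x$ does not couple to $\psi$. Since $G'(0)=0$ and $G'$ decays faster than any power, a gap implies, for every $n$,

$$a_T\le C_n\,T\,(1+\Delta T)^{-n},\qquad S\le C/\Delta^2 . \tag{7}$$

A large signal therefore certifies a small gap. We now show that a transition forces a large signal.

*Finite chains.—* For $0\le\lambda_0<\lambda_1\le1$ and $T_0\ge1$, define

$$\eta=\int_{\lambda_0}^{\lambda_1}\!d\lambda\int_{T_0}^\infty a_T(\lambda)\,dT+\frac1{T_0}. \tag{8}$$

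**Theorem 1.** *There is a length $\ell\le CT_0^6$, independent of $N$, with the following property. Choose $m$ bonds of the ring, called cuts, that divide it into arcs of at least $2\ell$ cells. Then*

$$\|\psi(\lambda_1)-U_2U_1\psi(\lambda_0)\|\le Cm\,\eta . \tag{9}$$

*Here $U_1$ is a product of $m$ unitaries, each acting within distance $\ell$ of one cut, and $U_2$ is a product of unitaries acting on the separate arcs. All these unitaries commute with every on-site symmetry of the terms $h_x(\lambda)$.*

The proof uses the Lieb–Robinson bound in the following form [11]. Let $v_x^{(r)}(t)$ be $v_x$ evolved with only those terms of $H$ that lie within distance $r\ge1$ of $x$. There is a velocity $u\ge1$, depending only on $J$ and the dimension, such that

$$\|v_x(t)-v_x^{(r)}(t)\|\le Ce^{u|t|-r}. \tag{10}$$

**Lemma.** *Assign an integer radius $r_x\ge1$ to every cell, and let $\mathcal N(T)$ count the cells with $r_x\le2uT$. There are Hermitian operators $\tilde K_x(\lambda)$, supported within distance $r_x$ of $x$, with $\|\tilde K_x\|\le Cr_x$ and*

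$$\Big\|\dot\psi-i\sum_x\tilde K_x\psi\Big\|\le\int_0^\infty\mathcal N(T)\,a_T\,\frac{dT}T+C\sum_xr_xe^{-r_x/2}. \tag{11}$$

*They commute with the on-site symmetries of the terms $h_x$.*

*Proof.* Let $F(s)=\frac12\,\mathrm{sgn}\,s-\int_0^sg$, which vanishes for $|s|\ge1$. Put $K_x(T)=\int F(t/T)v_x(t)\,dt$. Since $F'=\delta-g$,

$$K_x(T)\psi=i\,\Omega^{-1}\,[1-G(T\Omega)]\,v_x\psi .$$

As $T\to\infty$ this tends to a vector $\phi_x$, and Eq. (2) gives $\dot\psi=i\sum_x\phi_x$.

Next, $T\partial_TF(t/T)=W(t/T)$, so $\|T\partial_TK_x(T)\psi\|\le a_T$. With $T_x=r_x/2u$ it follows that

$$\|\phi_x-K_x(T_x)\psi\|\le\int_{T_x}^\infty a_T\,\frac{dT}{T}.$$

Define $\tilde K_x$ by replacing $v_x(t)$ with $v_x^{(r_x)}(t)$ in $K_x(T_x)$. By Eq. (10), this changes the operator by at most $Cr_xe^{-r_x/2}$. Summing over $x$ gives Eq. (11). The support, norm and symmetry properties follow from the definition. ∎

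*Proof of Theorem 1.* Set

$$r=\lceil2uT_0\rceil,\qquad M=\lceil T_0^5\rceil,\qquad \ell=2r(M+1),$$

and divide $[\lambda_0,\lambda_1]$ into $M$ equal steps. In step $j$, mark the two bonds at distance $s_j=2r(M-j+1)$ on either side of each cut. The $2m$ marks are at least $4r$ apart, and they approach the cuts as $j$ grows. Let $\delta_x\in\{\frac12,\frac32,\dots\}$ be the distance from cell $x$ to the nearest mark. We apply the Lemma with

$$r_x=\max\big(r,\ \delta_x-\tfrac12-2r\big).$$

*(i) The generator.* For $n\ge r$, at most $4m(n+2r+1)\le16mn$ cells have $r_x\le n$. Hence $\mathcal N(T)\le32umT$, and $\mathcal N(T)=0$ for $T<T_0$. The last sum in Eq. (11) is at most $16m\sum_{n\ge r}n^2e^{-n/2}\le Cm/T_0$.

Let $\tilde U(\lambda)$ solve $\partial_\lambda\tilde U=iK\tilde U$ with $\tilde U(\lambda_0)=1$, where $K=\sum_x\tilde K_x$ is defined step by step. Integrating $\partial_\lambda(\tilde U^\dagger\psi)=\tilde U^\dagger(\dot\psi-iK\psi)$ gives

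$$\|\psi(\lambda_1)-\tilde U(\lambda_1)\psi(\lambda_0)\|\le Cm\,\eta. \tag{12}$$

*(ii) One step.* Write $K=K'+K''$, where $K''$ collects the terms whose support crosses a mark. A term with $r_x>r$ stays farther than $2r$ from every mark. So at each mark there are $2r$ crossing terms, all of radius $r$, and they act within distance $2r$ of the mark. They overlap at most $6r$ terms of $K'$, also of radius $r$. Therefore

$$\|[K'(\lambda),K''(\lambda')]\|\le Cmr^4$$

for all $\lambda,\lambda'$ in the step.

Let $V,V',V''$ be the evolutions generated within the step by $K,K',K''$. We have $\partial_\lambda(V^\dagger V'V'')=iV^\dagger[V',K'']V''$. We also have $\|[V',B]\|\le\int\|[K',B]\|\,d\lambda$ for any operator $B$. Together these give $\|V-V'V''\|\le Cmr^4/M^2$. Replacing $V$ by $V'V''$ in all $M$ steps thus costs at most $Cmr^4/M\le Cm/T_0$.

*(iii) Reordering.* No term of $K'$ crosses a mark, so $V_j'=O_jI_j$. Here $I_j$ acts on the cells within distance $s_j$ of the cuts, and $O_j$ acts on the remaining segments. Both factorize over their segments.

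For $j'>j$, the operator $I_{j'}V''_{j'}$ acts within distance $s_{j'}+2r\le s_j$ of the cuts. It therefore commutes with $O_j$, and

$$(O_MI_MV_M'')\cdots(O_1I_1V_1'')=(O_M\cdots O_1)\,(I_MV_M''\cdots I_1V_1'').$$

The first factor on the right is a product over arcs, and we call it $U_2$. The second is a product over cuts, acting within distance $s_1+2r=\ell$ of them, and we call it $U_1$. Every gate is generated by operators $\tilde K_x$ and so is symmetric. ∎

Theorem 1 limits how correlations can change. For disjoint intervals $X$ and $Y$, let

$$\Gamma_\lambda(X,Y)=\max\,|\langle AB\rangle-\langle A\rangle\langle B\rangle|,$$

where $A$ acts on $X$, $B$ acts on $Y$, and both have norm at most one. Suppose that $X$, $Y$ and the arcs between them each contain at least $2\ell$ cells, and place cuts at their four ends. With $U=U_2U_1$, the operator $U^\dagger AU$ acts on $X^\ell$, the interval $X$ enlarged by $\ell$ cells at each end. The same holds for $B$ and $Y$. Hence

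$$\Gamma_{\lambda_1}(X,Y)\le\Gamma_{\lambda_0}(X^\ell,Y^\ell)+C\eta . \tag{13}$$

Reversing the path leaves $a_T$ unchanged, so $\lambda_0$ and $\lambda_1$ may be exchanged.

**Corollary.** *Suppose that at one end of the path two opposite cells of the ring have $\Gamma\ge\gamma>0$ for all large $N$. Suppose that at the other end $\Gamma(X,Y)\to0$, uniformly for arcs at distance at least $N/4$. Then for all large $N$,*

$$\int_0^1\!d\lambda\int_{cN^{1/6}}^\infty a_T(\lambda)\,dT\ \ge\ c\gamma . \tag{14}$$

*Proof.* Take $T_0=cN^{1/6}$ with $c$ so small that $\ell\le N/32$. Apply Eq. (13) to arcs of $\lfloor N/8\rfloor$ cells centered on the two given cells. ∎

By Eq. (7), uniformly gapped parts of the path contribute nothing to Eq. (14) as $N\to\infty$. If the gap is at least $N^{-z}$ everywhere, times above $N^{z+1}$ contribute nothing either. In that case some $\lambda$ and some $T\le N^{z+1}$ have $a_T(\lambda)\ge c\gamma/[(z+1)T\ln N]$. By Eq. (4), this is measurable in polynomial time.

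*Infinite chains.—* We now take $H$ and $\psi$ to be translation invariant. We call $[0,\lambda_c)$ a gapped interval if two conditions hold along some sequence $N\to\infty$:

1. For every $\lambda'<\lambda_c$, the large rings have a common gap $\Delta>0$ on $[0,\lambda']$.
2. For every $\lambda<\lambda_c$, the local expectation values converge to a state $\rho_\lambda$ of the infinite chain.

By Eq. (10), $a_T$ then converges as well, and Eq. (7) allows us to pass to the limit in Eqs. (5) and (8). Let $\rho_c$ be any limit point of $\rho_\lambda$ on local observables as $\lambda\uparrow\lambda_c$.

We distinguish states by three properties.

(a) *Long-range order* means that $\limsup_{y\to\infty}\Gamma(X,X+y)>0$ for some interval $X$.

(b) *String order* refers to two commuting on-site symmetries $Z,Z'$ and a phase factor $\zeta\ne1$. It is defined as in (a), with $\Gamma$ replaced by the maximum of $|\langle A\otimes Z\otimes\cdots\otimes Z\otimes B\rangle|$. The string fills the cells between $X$ and $Y$, and $A$ must obey $Z'AZ'^\dagger=\zeta A$. Such order distinguishes symmetry-protected phases, for example the Haldane phase [12].

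(c) *Bounded entanglement* means that $\lim_{\chi\to\infty}\inf_Xw_\chi(X)=1$. Here $w_\chi(X)$ is the sum of the $\chi$ largest eigenvalues of the reduced state on the interval $X$. A bounded entanglement entropy implies this property. It fails at conformal critical points, where the largest eigenvalue tends to zero [13].

**Theorem 2.** *If $\rho_0$ and $\rho_c$ differ in any of the properties (a)–(c), then*

$$\int_0^{\lambda_c}S(\lambda)\,d\lambda=\infty . \tag{15}$$

*Proof.* Suppose that the integral is finite. Then $\eta$, computed for $[0,\lambda_c)$, tends to zero as $T_0\to\infty$.

Fix $T_0$ and finite intervals $X,Y$. In Eq. (13), take $\lambda_0=0$, let $N\to\infty$, and then let $\lambda_1\uparrow\lambda_c$. The length $\ell$ is unaffected, and $\Gamma$ is continuous in the reduced state. So Eq. (13) holds between $\rho_0$ and $\rho_c$, in both directions.

For (a), let one of the two states have $\limsup_y\Gamma(X,X+y)=\gamma>0$. Choose $T_0$ such that $C\eta<\gamma/2$. Enlarge $X$ to at least $2\ell$ cells, which cannot decrease $\Gamma$. Equation (13) then gives long-range order on $X^\ell$ in the other state.

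For (b), use the same four cuts. The gate of $U_2$ on the arc between $X$ and $Y$ commutes with the string. The gates of $U_1$ change the string only within $X^\ell$ and $Y^\ell$, and we absorb those parts into $A$ and $B$. The new $A$ has the same $\zeta$, because the gates and $Z$ commute with $Z'$. Thus Eq. (13) holds for the string correlator, and the argument for (a) applies.

For (c), place two cuts at the ends of $X$. On the ring, $\sqrt{w_\chi(X)}$ is the largest overlap of $\psi$ with a unit vector of Schmidt rank at most $\chi$. The unitary $U_1$ multiplies this rank by at most $q^{4\ell}$, and $U_2$ preserves it. For $|X|\ge2\ell$ we obtain

$$\sqrt{w_{\chi q^{4\ell}}(X;\lambda_1)}\ \ge\ \sqrt{w_\chi(X;\lambda_0)}-C\eta .$$

For shorter intervals the left side equals one. This inequality also passes to both limits and holds in both directions. Since $\eta$ can be made arbitrarily small, either both states have bounded entanglement or neither does. ∎

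Consider two gapped phases that differ in (a) or (b) and meet continuously, so that they share the limit $\rho_c$. Then $\rho_c$ differs from at least one of them, and Eq. (15) holds on that side. If $\rho_c$ has unbounded entanglement, Eq. (15) holds on every gapped side with bounded entanglement. This is the situation that conformal field theory predicts at a BKT point.

In all these cases $S$ is bounded away from $\lambda_c$, and no bound $S=O(|\lambda-\lambda_c|^{-1+\alpha})$ with $\alpha>0$ can hold. There is also a consequence for the noise spectrum. If

$$\mu\big(\{0<|\omega'|\le\omega\}\big)=O(\omega^{4+\alpha})\quad\text{uniformly in }\lambda, \tag{16}$$

then Eq. (6) gives $a_T=O(T^{-1-\alpha/2})$, and $S$ is bounded. *Noise that obeys Eq. (16) excludes the transition.*

We obtain a rate of divergence when a single length controls the correlations. Let $\Gamma_\lambda(R)$ be the supremum of $\Gamma_\lambda(X,Y)$ over intervals separated by at least $R$ cells.

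**Proposition.** *Let $\xi(\lambda)$ be continuous on the gapped interval and diverge at $\lambda_c$. Suppose that $\Gamma_\lambda(\xi)\ge\gamma_1$ and $\Gamma_\lambda(b\xi)\le\gamma_2$ near $\lambda_c$, for constants $\gamma_1>\gamma_2$ and $b>1$. Then there are constants $c',C'>0$ such that*

$$\int_0^\lambda S(\lambda')\,d\lambda'\ \ge\ c'\ln\xi(\lambda)-C'. \tag{17}$$

*Proof.* Fix $T_0$ such that $C/T_0\le(\gamma_1-\gamma_2)/2$, with $C$ from Eq. (13). Take $\lambda_0<\lambda_1$ near $\lambda_c$ with $\xi(\lambda_1)=2b\,\xi(\lambda_0)$ and $b\,\xi(\lambda_0)\ge2\ell$. Equation (13) gives

$$\gamma_1\le\Gamma_{\lambda_1}\big(\xi(\lambda_1)\big)\le\Gamma_{\lambda_0}\big(b\,\xi(\lambda_0)\big)+C\eta\le\gamma_2+C\eta .$$

Hence $\int_{\lambda_0}^{\lambda_1}S\,d\lambda\ge(\gamma_1-\gamma_2)/2C$. Summing over successive intervals of this kind proves Eq. (17). ∎

For the BKT law $\ln\xi\propto|\lambda-\lambda_c|^{-1/2}$, the integrated signal thus diverges at least as a power.

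*Ising chains.—* We first extend the model of Ref. [3] to a ring of $2N$ spins,

$$H=\sum_j\big(\sigma^z_j\sigma^z_{j+1}+B_x\sigma^x_j+B_z\sigma^z_j\big),\qquad0<B_x<1. \tag{18}$$

We group the spins in pairs and let $B_z$ run from zero to a large fixed value. The probe then couples to $\sigma^z_1+\sigma^z_2$, as in Ref. [3], and to no other spin.

The ground state is unique by the Perron–Frobenius theorem. At $B_z=0$ it has long-range Néel order [14]. At large $B_z$ it has a uniform gap and exponentially decaying correlations [15]. The Corollary therefore applies. For all large rings the two-spin coupling detects the loss of Néel order, with no assumption about the chain at intermediate fields.

To show that our bounds are optimal, we use the solvable chain

$$H=-\sum_j(\sigma^z_j\sigma^z_{j+1}+h\,\sigma^x_j),\qquad|h-1|\le\tfrac12 .$$

It has a continuous transition at $h=1$ between gapped phases with and without long-range order [14]. Its fermionic quasiparticles have energies

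$$e_k=2\sqrt{(h-1)^2+4h\sin^2(k/2)}\ \ge\ c\,(|h-1|+|k|),\qquad|k|\le\pi .$$

The operator $\sigma_j^x$ is quadratic in the fermions and creates each pair with amplitude $O(1/N)$. For $\omega>0$, the noise spectrum of the infinite chain is therefore at most $C\iint dk\,dk'\,\delta(\omega-e_k-e_{k'})$. Equation (6) then gives $a_T\le C_n(1+T|h-1|)^{-n}$, so that

$$S\le\frac{C}{|h-1|},\qquad\int a_T\,dh\le\frac CT . \tag{19}$$

The divergence in Eq. (15) is only logarithmic here. Theorem 2 would be false if $a_T$ were multiplied by $(1+T)^{-\alpha}$ in Eq. (5), for any $\alpha>0$.

The exponent 4 in Eq. (16) is also optimal. Parametrize the same transition by $h=1+(\lambda-\lambda_c)^n$ with $n$ odd. The noise below $\omega$ is then $O(|\lambda-\lambda_c|^{2n-2}\omega^2)$, and it vanishes unless $\omega\ge4|\lambda-\lambda_c|^n$. It is therefore $O(\omega^{4-2/n})$ uniformly in $\lambda$.

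This path also separates $S$ from the fidelity susceptibility per site. The latter is $O(|h-1|^{-1})$ in the variable $h$ [16], and hence $O(|\lambda-\lambda_c|^{n-2})$ in $\lambda$. For $n\ge3$ it vanishes at the transition. The integral of $S$ still diverges, because $S\,d\lambda$ does not depend on the parametrization.

*Higher dimensions.—* On a periodic $d$-dimensional lattice, let each $h_x$ act on $x$ and its neighbors. Equation (10) and the Lemma hold unchanged. Put

$$\eta_d=\int_{\lambda_0}^{\lambda_1}\!d\lambda\int_{T_0}^\infty T^{d(d+2)-1}a_T\,dT+\frac1{T_0}.$$

**Theorem 3.** *Let $\ell=CT_0^{d+2}$ with $C$ large enough. For every ball of radius $R\ge\ell$ there is a unitary $U$ with*

$$\|\psi(\lambda_1)-U\psi(\lambda_0)\|\le C(R/\ell)^d\,\eta_d . \tag{20}$$

*If $A$ acts on a subset $X$ of the ball, then $U^\dagger AU$ differs by at most $C|X|e^{-T_0}\|A\|$ from an operator that acts within distance $\ell$ of $X$.*

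*Proof.* Let $r=\lceil2uT_0\rceil$. Take $r_x$ to be $r$ plus the distance from $x$ to the concentric ball of radius $\lceil R+\ell\rceil+r+1$. Then $\mathcal N(T)=0$ for $T<T_0$. For $T\ge T_0$,

$$\mathcal N(T)\le C(R+T)^d\le C(R/\ell)^d\,T^{d(d+2)}.$$

The last sum in Eq. (11) is at most $C(R/\ell)^d/T_0$. Let $U$ be the evolution generated by $\sum_x\tilde K_x$. Equation (20) follows in the same way as Eq. (12).

Every term that meets the ball of radius $R+\ell$ has radius $r$ and norm at most $Cr$. It overlaps at most $Cr^d$ other such terms. The Lieb–Robinson series [11] bounds the effect on $U^\dagger AU$ of deleting the terms that extend beyond distance $\ell$ from $X$ by

$$C|X|\,\|A\|\sum_{n\ge\ell/2r-1}\frac{(Cr^{d+1})^n}{n!}.$$

For our choice of $\ell$, this is at most $C|X|e^{-T_0}\|A\|$. ∎

Now let a gapped phase with exponentially decaying correlations meet a gapped phase with long-range order continuously. We claim that $\int_1^\infty T^{d(d+2)-1}a_T\,dT$ is not integrable in $\lambda$ across the transition.

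Suppose it were, so that $\eta_d\to0$ as $T_0\to\infty$ on both sides. Take translates $X,Y$ of a fixed region that exhibits the order, at distance $10\ell$, and take $R=20\ell$. Apply Theorem 3 on each side of $\lambda_c$, with the limits taken as in Theorem 2. This bounds $\Gamma(X,Y)$ in the ordered phase by $\Gamma(X^{2\ell},Y^{2\ell})+o(1)$ in the disordered phase. The latter tends to zero as $T_0\to\infty$, which contradicts the order.

*Discussion and Conclusion.—* We have shown that one probe qubit, coupled to one term of $\partial_\lambda H$, detects every continuous transition of a chain at which one of the properties (a)–(c) changes. The experiment needs no knowledge of the phases or of an order parameter, and its cost at a given echo time does not grow with the chain. This establishes the single-coupling proposal of Ref. [3] for translation-invariant chains, once the constant coupling is replaced by a smooth echo. Compared with Ref. [9], the guaranteed signal is independent of the system size and the minimal gap, and it also covers the approach to a gapless phase.

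Equation (15) places the critical point at infinite distance in the length element $S\,d\lambda$. In the fidelity metric per site, ordinary critical points lie at finite distance [17]. The threshold $\omega^4$ is the noise of a marginal operator in a conformal chain. Equation (16) is thus a rigorous version of the rule that an irrelevant perturbation cannot drive a transition.

Some limitations remain. As in Ref. [3], the ground state must be supplied. Exact level crossings are excluded by our nondegeneracy assumption. Avoided crossings of any width are covered by the Corollary, but they may require exponentially long echoes. For $d\ge2$, scaling suggests that the weight $T^{d-1}$ should replace $T^{d(d+2)-1}$, and we have proved this optimal form only for $d=1$.

---

[1] S. Sachdev, *Quantum Phase Transitions* (Cambridge University Press, 1999).

[2] H. T. Quan, Z. Song, X. F. Liu, P. Zanardi, and C. P. Sun, Phys. Rev. Lett. **96**, 140604 (2006).

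[3] J. Zhang, X. Peng, N. Rajendran, and D. Suter, Phys. Rev. Lett. **100**, 100501 (2008); arXiv:0709.3273.

[4] D. Rossini, T. Calarco, V. Giovannetti, S. Montangero, and R. Fazio, Phys. Rev. A **75**, 032333 (2007).

[5] F. Machado, E. A. Demler, N. Y. Yao, and S. Chatterjee, Phys. Rev. Lett. **131**, 070801 (2023).

[6] S. Das, H. K. Yadalam, M. T. Mitchison, and K. Roszak, arXiv:2609.12964; M. Ali and C. B. Dag, arXiv:2612.04486.

[7] G. Sun, A. K. Kolezhuk, and T. Vekua, Phys. Rev. B **91**, 014418 (2015); L. Cincio, M. M. Rams, J. Dziarmaga, and W. H. Zurek, Phys. Rev. B **100**, 081108 (2019).

[8] W.-L. You and L. He, arXiv:1504.00447.

[9] Y. Liu, J. Preskill, and H.-Y. Huang, *Certified Discovery of Quantum Phase Diagrams*, arXiv:2611.25064.

[10] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012). Two-layer circuits for local evolutions go back to T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006). The replacement of a gap by spectral regularity goes back to J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999).

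[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[12] F. Pollmann and A. M. Turner, Phys. Rev. B **86**, 125441 (2012).

[13] R. Orús, J. I. Latorre, J. Eisert, and M. Cramer, Phys. Rev. A **73**, 060303 (2006).

[14] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970). For Eq. (18) at $B_z=0$, Griffiths' inequality bounds the staggered correlations on the ring from below by the end-to-end correlation of an open chain, which tends to $1-B_x^2$.

[15] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[16] B. Damski, Phys. Rev. E **87**, 052131 (2013).

[17] F. Balducci, P. M. Schindler, A. Solfanelli, and M. Bukov, arXiv:2605.31472; J. Stout, arXiv:2106.11313.
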